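\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Z}{\mathbb Z}

\title{On Convex Polygons with a Divisible Number of Interior Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 1935 theorem of Erd\H{o}s and Szekeres yields a least number $g(n)$ so that any $g(n)$ points in general position in the plane span a convex $n$-gon. In 1991 Bialostocki, Dierker and Voxman asked for the least number $h(n,q)$ of points that force a convex $n$-gon whose number of interior points is divisible by $q$. In 1996 Caro conjectured that $h(n,q)\le g(n+c(q))$. The best previous bound, due to Koshelev, is $g(q(n-4)+4)$, which is $2^{qn+o(n)}$ for fixed $q$.

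We show that $h(n,q)\le g\big(n+O(q\sqrt{n\log n})\big)$ whenever $n\ge q^4$. Hence $h(n,q)=2^{n+o(n)}$. This determines the exponential growth rate in the modular Erd\H{o}s--Szekeres problem for every $q$, and it confirms Caro's conjecture up to a lower-order term in the shift. The conjecture with a constant shift remains open.

Our proof rests on a Ramsey-type theorem for planar point sets without large convex polygons, which lets us splice two convex polygons while losing few vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

All point sets in this paper are finite subsets of the plane in \emph{general position}, that is, with no three points on a line. We write $[t]=\{1,\ldots,t\}$, and logarithms are binary.

Let $P$ be a point set. A \emph{polygon} always means a convex polygon with vertices in $P$. A subset $X\subseteq P$ \emph{contains} a polygon if it contains all of its vertices. For a polygon $Q$ we let $\iota(Q)$ denote the number of points of $P$ in the interior of $Q$. This count refers to the whole of $P$, even when $Q$ is found within a subset.

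\subsection{The Erd\H{o}s--Szekeres theorem and its relatives}

Erd\H{o}s and Szekeres \cite{ES35} proved that for each $n\ge3$ there is a least number $g(n)$ so that every set of $g(n)$ points contains a convex $n$-gon. Their upper bound was $4^{n-o(n)}$, and they later gave a construction with $2^{n-2}$ points \cite{ES61}. The base of the exponent was determined in 2017 by Suk \cite{Suk}, whose error term was refined by Holmsen, Mojarrad, Pach and Tardos.

\begin{theorem}[\cite{ES61,Suk,HMPT}]\label{thm:ES}
We have $2^{n-2}+1\le g(n)\le 2^{n+O(\sqrt{n\log n})}$.
\end{theorem}

Very recently Hu, Shao and Shen \cite{HSS} reduced the error term to $O(n^{1/3})$, and a sequel \cite{Poly} reduces it to $O(\log n)$. We will only need Theorem \ref{thm:ES}.

\medskip
\noindent{\bf Empty polygons.} The picture changes once the interior of the polygon is restricted. Every large set contains a hexagon $Q$ with $\iota(Q)=0$, as was shown by Gerken \cite{Gerken} and Nicol\'as \cite{Nicolas}. However, Horton \cite{Horton} constructed arbitrarily large sets with no empty heptagon. See \cite{BMP,MorrisSoltan} for surveys.

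\subsection{Counting the interior points modulo $q$}

In 1991 Bialostocki, Dierker and Voxman \cite{BDV} relaxed emptiness to a congruence. For $q\ge2$, let $h(n,q)$ be the least number so that every set of at least $h(n,q)$ points contains a convex $n$-gon $Q$ with $\iota(Q)\equiv0\pmod q$. They conjectured that this number always exists, and proved the following.

\begin{theorem}[\cite{BDV}]\label{thm:BDV}
The number $h(n,q)$ is finite whenever $n\ge q+2$.
\end{theorem}

K\'arolyi, Pach and T\'oth \cite{KPT} extended the range to $n\ge 5q/6+O(1)$. Both proofs go through hypergraph Ramsey numbers, and their bounds are enormous. Estimating $h(n,q)$ is known as the fourth Erd\H{o}s--Szekeres-type problem \cite{KoshelevSurvey,KoshelevKoshka}.

In 1996 Caro \cite{Caro} obtained the first singly exponential bound $h(n,q)\le2^{c(q)n}$, where $c(q)$ grows superexponentially. He also proposed that the congruence should cost only a bounded number of vertices (see \cite[Section 4]{KoshelevSurvey}).

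\begin{conjecture}[Caro]\label{conj:Caro}
For each $q\ge2$ there is a constant $c(q)$ so that $h(n,q)\le g(n+c(q))$ for all $n\ge q+2$.
\end{conjecture}

To our knowledge, the following 2010 result has remained the closest approach to the conjecture.

\begin{theorem}[Koshelev \cite{Koshelev}]\label{thm:Koshelev}
If $n\ge2q-1$ then $h(n,q)\le g(q(n-4)+4)$.
\end{theorem}

For fixed $q$ this places $h(n,q)$ between $2^{n-2}$ and $2^{qn+o(n)}$. Thus the base of the exponent was unknown even for $q=2$.

The earlier proofs first find one large convex polygon, and then look for the desired $n$-gon inside it. Such an argument must lose a constant factor in the number of vertices. Indeed, for $n\ge5$ take the vertices of a regular $(2n-5)$-gon together with its center. Every convex $n$-gon in this set has exactly one interior point.

\subsection{Our result}

We determine the exponential growth rate of $h(n,q)$.

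\begin{theorem}\label{thm:main}
There is an absolute constant $C$ so that, for all $q\ge2$ and $n\ge q^4$,
$$
h(n,q)\le g\Big(n+\big\lceil Cq\sqrt{n\log n}\,\big\rceil\Big).
$$
Consequently, $2^{n-2}+1\le h(n,q)\le2^{n+O(q\sqrt{n\log n})}$. In particular, $h(n,q)=2^{n+o(n)}$ uniformly for $2\le q\le n^{1/4}$.
\end{theorem}

For fixed $q$, the shift of roughly $(q-1)n$ in Theorem \ref{thm:Koshelev} thus drops to $O(\sqrt{n\log n})$. This falls short of the constant shift in Conjecture \ref{conj:Caro}, which we do not prove.

Let us outline the argument. A set with $n^2$ points in convex position is easy to handle, so suppose there is no such subset. A vertex of a polygon spans a triangle with its two neighbors. We can move the vertex inwards until this triangle becomes empty. This keeps the number of vertices, and it lowers $\iota(Q)$ by the number of points in the triangle. A polygon with enough such \emph{switches} can be tuned to any residue.

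Switches are plentiful for a simple reason. If a point $z$ lies inside a triangle $abc$, then
\begin{equation}\label{eq:four}
\iota(abc)=\iota(abz)+\iota(bcz)+\iota(caz)+1,
\end{equation}
so no prime divides all four counts. From this we derive that every set of polynomial size contains a short convex chain with many switches.

The difficulty is to place these switches on a polygon of nearly the largest possible size. We partition the set into many parts, and find a large polygon in each. We then join the rear side of one polygon to the front side of another, through a chain that carries the switches. For this to work, the two sides must have almost $n$ vertices in total. That would be automatic if each polygon were split into a rear and a front side in only one way, but the split depends on the direction in which the partner lies. Our Ramsey-type theorem provides many polygons for which this dependence almost disappears.

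Joining convex chains from different regions is a central idea in the work of Suk \cite{Suk}, who builds the chains from the cups-caps theorem. Here they are cut out of polygons, so the function $g$ enters only as a black box.

\subsection{Paper organization}

Section \ref{sec:prelim} introduces switches, proves the elementary lemmas, and states three auxiliary theorems. In Section \ref{sec:main} we derive Theorem \ref{thm:main} from them. Section \ref{sec:ramsey} proves the Ramsey-type theorem, and uses it to find chains with many switches. Section \ref{sec:splice} proves the splicing theorem. Section \ref{sec:discussion} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

A perturbation of $P$ that preserves the orientations of all triples changes neither the polygons nor their interior counts. We therefore assume that no line spanned by $P$ is vertical, and that no two such lines are parallel. We write $p<p'$ if $p$ lies to the left of $p'$. The slope of the line through $p$ and $p'$ is denoted by $\theta(p,p')$, and $\Theta$ is the finite set of all these slopes.

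We say that $P$ is \emph{$k$-free} if it contains no convex $k$-gon.

\medskip
\noindent{\bf Caps and cups.} A sequence $p_1<\cdots<p_t$ is a \emph{cap} (resp., a \emph{cup}) if the slopes $\theta(p_i,p_{i+1})$ decrease (resp., increase). Either of these is called a \emph{chain}, and $p_2,\ldots,p_{t-1}$ are its \emph{inner points}. A chain is in convex position, so a chain in a $k$-free set has fewer than $k$ points.

\medskip
\noindent{\bf Zero sums and partitions.} We use two classical theorems.

\begin{theorem}[Erd\H{o}s, Ginzburg and Ziv \cite{EGZ}]\label{thm:EGZ}
Among any $2q-1$ integers there are $q$ whose sum is divisible by $q$.
\end{theorem}

\begin{theorem}[Matou\v{s}ek \cite{Matousek}]\label{thm:partition}
There is an absolute constant $C_0$ with the following property. Let $X$ be a point set and let $3\le N<|X|$. Then $X$ can be partitioned into parts $X_1,\ldots,X_t$, with $N\le|X_i|<2N$, so that every line meets at most $C_0\sqrt t$ of the sets $\conv(X_i)$.
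\end{theorem}

\noindent{\bf Doubling.} The following elementary inequality converts a multiplicative loss into a shift. We claim no novelty for it.

\begin{lemma}\label{lem:double}
For all $m\ge3$ and $t\ge0$ we have $g(m+2t)\ge2^{t-1}g(m)$.
\end{lemma}

\begin{proof}
Take an $m$-free set of $g(m)-1$ points, no two of them on a vertical line. Replace each point $p$ by the \emph{twins} $p$ and $p+(0,\epsilon)$, for a sufficiently small $\epsilon>0$. The new set is in general position.

Suppose that both twins of a pair are vertices of a polygon. Then the polygon cannot have vertices on both sides of their vertical line, since no segment between two other points passes between the twins. So this happens for at most two pairs. After deleting one twin from each such pair, we are left with vertices whose original points are in convex position. The polygon thus has at most $m+1$ vertices.

It follows that $g(m+2)-1\ge2(g(m)-1)$. Iterating gives $g(m+2t)>2^t(g(m)-1)\ge2^{t-1}g(m)$.
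\end{proof}

\subsection{Ears and switches}

Let $v$ be a vertex of a polygon, or an inner point of a chain, and let $u$ and $w$ be its neighbors. The triangle $uvw$ is the \emph{ear} of $v$, and we put $\tau(v)=\iota(uvw)$. The next operation is standard in this subject (cf.\ \cite{BDV}), and we refer to it as \emph{emptying} the ear of $v$.

\begin{lemma}\label{lem:empty}
Let $v$ be a vertex of a polygon $Q$ with at least four vertices. Then $v$ can be replaced by a point of its ear, so that the resulting polygon $Q'$ has the same number of vertices and satisfies $\iota(Q')=\iota(Q)-\tau(v)$. Only the ears of $v$ and of its two neighbors are affected.
\end{lemma}

\begin{proof}
Let $u$ and $w$ be the neighbors of $v$. Among the points of $P\setminus\{u,w\}$ in the closed triangle $uvw$, let $v'$ be one that is closest to the line $uw$. Then $\iota(uv'w)=0$.

The convex hull $Q'$ of $v'$ and the vertices other than $v$ lies in $Q$, so all these old vertices remain vertices. The point $v'$ is a vertex too, as it is the only one on its side of the line $uw$. Thus $Q'$ arises from $Q$ by replacing the triangle $uvw$ with $uv'w$.
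\end{proof}

\noindent{\bf Definition.} Let $\rho$ be a prime. A vertex of a polygon, or an inner point of a chain, is \emph{$\rho$-active} if $\rho$ does not divide $\tau(v)$.

Let $\Pi$ be a set of primes. A polygon \emph{carries $s$ switches for $\Pi$} if there are pairwise disjoint sets $S_\rho$, for $\rho\in\Pi$, so that each $S_\rho$ consists of $s$ $\rho$-active vertices and no two vertices of $\bigcup_\rho S_\rho$ are adjacent. The members of these sets are the \emph{switches}. If $\Pi=\emptyset$, every polygon satisfies this condition.

\begin{lemma}\label{lem:tune}
Let $q\ge2$ and $n\ge3q$. Suppose that a polygon with at least $n$ vertices carries at least $q-1$ switches for the set of all prime divisors of $q$. Then every residue modulo $q$ is attained by $\iota(Q)$ for some convex $n$-gon $Q$.
\end{lemma}

\begin{proof}
We select switches $v_1,v_2,\ldots$ one at a time. Let $A_t\subseteq\Z_q$ be the set of subset sums of $\tau(v_1),\ldots,\tau(v_t)$, with $A_0=\{0\}$.

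Suppose that $A_t\ne\Z_q$ and $t<q-1$. The stabilizer $\{a\in\Z_q\mid A_t+a=A_t\}$ is a proper subgroup, so it lies in $\rho\Z_q$ for some prime $\rho\mid q$. Let $v_{t+1}$ be a switch of $S_\rho$ that has not been selected yet. Then $\tau(v_{t+1})$ is outside the stabilizer, so $|A_{t+1}|>|A_t|$. Hence $A_t=\Z_q$ for some $t\le q-1$.

The vertices $v_1,\ldots,v_t$ and their neighbors number at most $3t\le n$. Delete other vertices until an $n$-gon $Q_0$ remains. The ears of $v_1,\ldots,v_t$ have not changed. Since these vertices are pairwise non-adjacent, we can empty the ears of any subset of them. This yields $n$-gons whose interior counts cover $\iota(Q_0)-A_t=\Z_q$.
\end{proof}

Sets with a very large polygon are handled by a zero-sum argument in the spirit of \cite{Caro,Koshelev}.

\begin{lemma}\label{lem:large}
Let $q\ge2$ and $n\ge3q^2+2$. If $P$ contains a convex $n^2$-gon, then it contains a convex $n$-gon $Q$ with $\iota(Q)\equiv0\pmod q$.
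\end{lemma}

\begin{proof}
Let $v_0,\ldots,v_{n^2-1}$ be the vertices in cyclic order, and put $w_i=v_{in}$ for $0\le i\le3q^2+1$. Two of the $q+1$ sums
$$
\sigma_j=\sum_{i=1}^{3qj}\iota(w_0w_iw_{i+1}),\qquad 0\le j\le q,
$$
are congruent modulo $q$, say $\sigma_j$ and $\sigma_{j'}$ with $j<j'$. The polygon $R$ with vertices $w_0,w_{3qj+1},\ldots,w_{3qj'+1}$ then satisfies $\iota(R)\equiv0$. It has $s=3q(j'-j)+2\le n$ vertices. At least $3q$ of its edges are of the form $w_iw_{i+1}$ with $i\ge1$, and each of these cuts off $n-1$ vertices of the $n^2$-gon.

Write $n-s=qL+r$ with $0\le r<q$, and take $2q-1$ of these edges. For each such edge $e$, choose $L$ of the vertices that it cuts off. Let $a_e$ be the interior count of the polygon that they span with $e$, where $a_e=0$ if $L=0$. By Theorem \ref{thm:EGZ}, some $q$ of the numbers $a_e$ have a sum divisible by $q$. Add the corresponding $qL$ vertices to $R$.

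Finally, for $r$ further edges, add one cut-off vertex each and empty its ear. The result is a convex $n$-gon whose interior count is divisible by $q$.
\end{proof}

\subsection{Uniform subsets and active chains}

Both theorems of this subsection are proved in Section \ref{sec:ramsey}. In the first of them, each point divides the slopes into intervals in its own way. We look for a subset in which every point sees all the others within a single interval.

\begin{theorem}\label{thm:uniform}
Let $P$ be $k$-free, let $W\subseteq P$, and let $T\ge0$ and $M\ge2$ be integers. Suppose that each $p\in W$ is assigned a non-decreasing function $\lambda_p:\Theta\to\{0,\ldots,T\}$. If $|W|\ge k^{2T}M^{T+1}$, then there are an $M$-point subset $W'\subseteq W$ and an integer $j$ so that
$$
\lambda_p(\theta(p,p'))=j\qquad\text{for all distinct }p,p'\in W'.
$$
\end{theorem}

\begin{theorem}\label{thm:chain}
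Let $P$ be $k$-free, let $\rho$ be a prime, and let $1\le s<k$. Then every subset of $P$ with at least $k^{8s}$ points contains a chain with $s$ pairwise non-consecutive $\rho$-active inner points.
\end{theorem}

\subsection{Splicing polygons}

The following theorem, proved in Section \ref{sec:splice}, adds switches for one more prime at the cost of $c$ vertices.

\begin{theorem}\label{thm:splice}
There is an absolute constant $C_1$ with the following property. Let $P$ be $k$-free, and let $m,N\ge3$, $c\ge1$ and $3\le s<k$ be integers. Let $\Pi$ be a set of $r\le s$ primes, and let $\rho\notin\Pi$ be another prime.

Suppose that every $N$-point subset of $P$ contains a polygon with at least $m$ vertices that carries $s$ switches for $\Pi$. Then every subset $X\subseteq P$ with
$$
|X|\ge N\cdot k^{C_1s(m/c+rs+1)}
$$
contains a polygon with at least $m-c$ vertices that carries $s-2$ switches for $\Pi\cup\{\rho\}$.
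\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first show that, in the absence of very large polygons, all residues occur.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ with the following property. Let $q\ge2$ and $n\ge q^4$, and let $P$ be an $n^2$-free set of at least $g\big(n+\lceil Cq\sqrt{n\log n}\,\rceil\big)$ points. Then every residue modulo $q$ is attained by $\iota(Q)$ for some convex $n$-gon $Q$.
\end{theorem}

\begin{proof}
Let $\rho_1,\ldots,\rho_\omega$ be the prime divisors of $q$. Since $q\ge(\omega+1)!$, we have $\omega\le\sqrt q$ and $\omega\le\log q$. Put
$$
k=n^2,\qquad c=\big\lceil\sqrt{qn\log n}\,\big\rceil,\qquad m_0=n+\omega c,\qquad K=\Big\lceil k^{3C_1q(m_0/c+3q\omega+1)}\Big\rceil .
$$
We claim that the following holds for each $0\le r\le\omega$.
\begin{quote}
Every subset of $P$ with $K^rg(m_0)$ points contains a polygon with at least $m_0-rc$ vertices that carries $3q-2r$ switches for $\{\rho_1,\ldots,\rho_r\}$.
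\end{quote}
For $r=0$ this is the definition of $g(m_0)$. To pass from $r<\omega$ to $r+1$, apply Theorem \ref{thm:splice} with $N=K^rg(m_0)$, $m=m_0-rc$ and $s=3q-2r$. Its hypotheses are met because $r\le q-1$, so that $\max\{3,r\}\le s\le3q<k$.

Take $r=\omega$, and note that $3q-2\omega\ge q$. By Lemma \ref{lem:tune}, all residues occur as soon as $|P|\ge K^\omega g(m_0)$. By Lemma \ref{lem:double},
$$
K^\omega g(m_0)\le g\big(n+\omega c+2\lceil\omega\log K\rceil+2\big).
$$

It remains to bound this shift. We have $\omega c=O(q\sqrt{n\log n})$. Since $m_0/c=n/c+\omega$, we also have
$$
\omega\log K=O\Big(\omega q\big(n/c+q\omega\big)\log n\Big)=O\Big(\omega\sqrt{qn\log n}+q^2\omega^2\log n\Big).
$$
The first term is at most $q\sqrt{n\log n}$, because $\omega\le\sqrt q$. The second is at most $qn^{1/4}\log^3n$, because $q\le n^{1/4}$ and $\omega\le\log n$. Both are $O(q\sqrt{n\log n})$.
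\end{proof}

To establish Theorem \ref{thm:main}, let $P$ have at least $g\big(n+\lceil Cq\sqrt{n\log n}\,\rceil\big)$ points. Note that $n\ge q^4\ge3q^2+2$. If $P$ contains a convex $n^2$-gon, the desired $n$-gon is supplied by Lemma \ref{lem:large}. Otherwise it is supplied by Theorem \ref{thm:all}.

The shift is $O(n^{3/4}\sqrt{\log n})=o(n)$. Hence the remaining assertions follow from Theorem \ref{thm:ES} and the trivial bound $h(n,q)\ge g(n)$. \hfill$\Box$

\section{Proofs of Theorems \ref{thm:uniform} and \ref{thm:chain}}\label{sec:ramsey}

Both proofs label a point by the best paths that end in it. This device goes back to Seidenberg \cite{Seidenberg}; see \cite{FPSS,MoshkovitzShapira} for its use with caps, cups and monotone paths.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:uniform}.} Let $j\in[T]$, and let $p<p'$ be points of $W$ with $\theta=\theta(p,p')$. We call this pair
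$$
\text{\emph{$j$-rising} if }\ \lambda_p(\theta)<j\le\lambda_{p'}(\theta),\qquad\text{\emph{$j$-falling} if }\ \lambda_{p'}(\theta)<j\le\lambda_p(\theta).
$$
Suppose that $p<p'<p''$, and that both $(p,p')$ and $(p',p'')$ are $j$-rising. Then
$$
\lambda_{p'}(\theta(p,p'))\ge j>\lambda_{p'}(\theta(p',p'')),
$$
so $\theta(p,p')>\theta(p',p'')$ by monotonicity. Hence a left-to-right path of $j$-rising pairs is a cap. Likewise, a left-to-right path of $j$-falling pairs is a cup. Every such path has fewer than $k$ points.

For each of these $2T$ types of pairs, label each $p\in W$ by the number of points in the longest path of that type ending at $p$. There are at most $k^{2T}$ label vectors, so one of them is shared by a set $W_1$ of at least $M^{T+1}$ points. The two points of a rising or falling pair have different label vectors. Therefore
\begin{equation}\label{eq:agree}
\lambda_p(\theta(p,p'))=\lambda_{p'}(\theta(p,p'))\qquad\text{for all distinct }p,p'\in W_1.
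\end{equation}

Color each pair of $W_1$ by the common value in (\ref{eq:agree}). For each of the $T+1$ colors, label each point of $W_1$ by the number of points in the longest left-to-right path of that color ending in it. Distinct points receive distinct label vectors. Since $|W_1|>(M-1)^{T+1}$, there is a monochromatic path $W'$ with $M$ points. Let $j$ be its color.

It suffices to check that this color is transitive. Let $p<p'<p''$, where $(p,p')$ and $(p',p'')$ have color $j$. The slope $\theta=\theta(p,p'')$ lies between $\theta(p,p')$ and $\theta(p',p'')$.
\begin{itemize}
\item If $\theta(p,p')<\theta<\theta(p',p'')$, then $\lambda_p(\theta)\ge j\ge\lambda_{p''}(\theta)$.
\item If $\theta(p,p')>\theta>\theta(p',p'')$, then $\lambda_p(\theta)\le j\le\lambda_{p''}(\theta)$.
\end{itemize}
In either case (\ref{eq:agree}) shows that $(p,p'')$ has color $j$. Thus all pairs in $W'$ have color $j$. \hfill$\Box$

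\bigskip
\noindent{\bf Proof of Theorem \ref{thm:chain}.} Let $W\subseteq P$ have at least $k^{8s}$ points. The \emph{value} of a chain is the largest number of pairwise non-consecutive $\rho$-active inner points in it. Assume for a contradiction that all chains in $W$ have value at most $s-1$.

For $p\in W$ and $\theta\in\Theta$, let $A_p(\theta)$ be the largest value of a cap in $W$ that ends at $p$ and whose last edge has slope at least $\theta$. Let $B_p(\theta)$ be the largest value of a cup in $W$ that ends at $p$ and whose last edge has slope at most $\theta$. In both definitions we allow the one-point chain $p$, whose value is $0$. Then
$$
\lambda_p(\theta)=\big(s-1-A_p(\theta)\big)+B_p(\theta)
$$
is a sum of two non-decreasing functions, and it takes values in $\{0,\ldots,2s-2\}$.

Apply Theorem \ref{thm:uniform} with $T=2s-2$ and $M=sk$. This is possible since $k^{4s-4}(sk)^{2s-1}\le k^{8s}$. Let $W'$ be the resulting subset. For each $p\in W'$, the function $\lambda_p$ is constant on the slopes $\theta(p,p')$ with $p'\in W'\setminus\{p\}$. Hence both of its monotone summands are constant on these slopes, and so are $A_p$ and $B_p$. The difference of the latter two constants does not depend on $p$. By the pigeonhole principle, there are a $k$-point set $W''\subseteq W'$ and numbers $A,B$ so that
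\begin{equation}\label{eq:AB}
A_p(\theta(p,p'))=A\quad\text{and}\quad B_p(\theta(p,p'))=B\qquad\text{for all distinct }p,p'\in W''.
\end{equation}

Since $P$ is $k$-free, some point of $W''$ lies inside a triangle spanned by three others. By (\ref{eq:four}), there are points $a<b<c$ in $W''$ so that $\rho$ does not divide $\iota(abc)$.

Suppose that $a,b,c$ is a cap. By (\ref{eq:AB}), some cap of value $A$ ends at $a$, and its last edge (if any) has slope at least $\theta(a,b)$. The inequality is strict by general position, so appending $b$ and $c$ gives a cap again. The old inner points keep their ears. The point $b$ is $\rho$-active, and it is not next to any of them. Hence $A_c(\theta(b,c))\ge A+1$, contrary to (\ref{eq:AB}).

If $a,b,c$ is a cup, the same argument gives $B_c(\theta(b,c))\ge B+1$, which is again impossible. \hfill$\Box$

\section{Proof of Theorem \ref{thm:splice}}\label{sec:splice}

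We begin by finding many polygons that behave like points with respect to each other. The combination of Theorem \ref{thm:partition} with random selection is standard; see, e.g., \cite{BigLine}.

\begin{lemma}\label{lem:separate}
There is an absolute constant $C_2$ with the following property. Let $P$ be $k$-free, let $N,w\ge3$, and let $X\subseteq P$ satisfy $|X|\ge C_2k^2w^6N$. Suppose that every $N$-point subset of $X$ contains a member of a family $\mathcal Q$ of polygons. Then there are a $w$-point set $W\subseteq X$ and vertex-disjoint polygons $Q_p\in\mathcal Q$ in $X$, one for each $p\in W$, so that $p$ is a vertex of $Q_p$ and the following conditions hold.
\begin{enumerate}
\item[(a)] For distinct $p,p'\in W$, no line through an edge of $Q_p$ meets $Q_{p'}$.
\item[(b)] For distinct $p,p',p''\in W$, the line through $p$ and $p'$ misses $Q_{p''}$.
\end{enumerate}
\end{lemma}

\begin{proof}
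Theorem \ref{thm:partition} splits $X$ into $t\ge C_2k^2w^6/2$ parts, each of size at least $N$. In each part choose a polygon of $\mathcal Q$, and one of its vertices. Each of these polygons has fewer than $k$ edges, and every line meets at most $C_0\sqrt t$ of the polygons.

Select $w$ of the parts uniformly at random. The expected number of ordered pairs that violate (a), plus that of ordered triples that violate (b), is at most
$$
w^2\cdot\frac{kC_0\sqrt t}{t-1}+w^3\cdot\frac{C_0\sqrt t}{t-2}\le\frac{4C_0kw^3}{\sqrt t}.
$$
This is smaller than $1$ if $C_2$ is large enough.
\end{proof}

We now turn to Theorem \ref{thm:splice}. Put
$$
T=\lfloor m/c\rfloor+2rs,\qquad M=k^{10s},\qquad w=k^{2T}M^{T+1}\le k^{12s(T+1)}.
$$
For a suitably large $C_1$, the given set $X$ has at least $C_2k^2w^6N$ points. Apply Lemma \ref{lem:separate} to the family of all polygons that have at least $m$ vertices and carry $s$ switches for $\Pi$. We obtain a set $W$ and polygons $Q_p$, for $p\in W$. Note that $m<k$, since $P$ is $k$-free.

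For each $p\in W$, fix the $rs$ switches of $Q_p$. Let $F_p$ be the set of the $2rs$ edges incident to them, and let $E_p$ be an arbitrary set of exactly $m$ edges of $Q_p$.

\medskip
\noindent{\bf Rear and front edges.} For $\theta\in\Theta$, let $e_p(\theta)$ and $f_p(\theta)$ be the numbers of edges of slope smaller than $\theta$ in $E_p$ and $F_p$, respectively. Apply Theorem \ref{thm:uniform} to the functions
$$
\lambda_p(\theta)=\lfloor e_p(\theta)/c\rfloor+f_p(\theta),
$$
and let $W'\subseteq W$ be the resulting set of $M$ points.

For $p\in W'$, let $I_p$ be the smallest closed interval that contains the slopes $\theta(p,p')$ for all $p'\in W'\setminus\{p\}$. Its endpoints are not slopes of edges of $Q_p$, because no two lines spanned by $P$ are parallel. The function $\lambda_p$ takes the same value at both endpoints, hence so does each of its two monotone summands. Therefore,
\begin{equation}\label{eq:few}
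\text{fewer than $c$ edges of $E_p$, and no edges of $F_p$, have their slopes in $I_p$.}
\end{equation}

Let $e$ be an edge of $Q_p$ whose slope is not in $I_p$, and let $\nu_e$ be its outer normal. The inner product $\langle\nu_e,(1,\theta)\rangle$ vanishes only when $\theta$ is the slope of $e$, so it has a constant sign on $I_p$. We call $e$ a \emph{rear} edge if this sign is negative, and a \emph{front} edge otherwise. The \emph{inner side} of $e$ is the open half-plane, bounded by the line through $e$, that contains the interior of $Q_p$.

\begin{lemma}\label{lem:sides}
Let $p<p'$ be points of $W'$. Then $Q_{p'}$ lies on the inner side of every rear edge of $Q_p$, and $Q_p$ lies on the inner side of every front edge of $Q_{p'}$.
\end{lemma}

\begin{proof}
The vector $p'-p$ is a positive multiple of $(1,\theta)$ for $\theta=\theta(p,p')\in I_p$. If $e$ is a rear edge of $Q_p$, then $\langle\nu_e,p'\rangle<\langle\nu_e,p\rangle$. Since $p\in Q_p$, the point $p'$ lies on the inner side of $e$. By condition (a), so does all of $Q_{p'}$. The second assertion is symmetric.
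\end{proof}

By (\ref{eq:few}), each edge at a switch of $Q_p$ is a rear edge or a front edge. We call the switch \emph{rear} (resp., \emph{front}) if both of its edges are. For a fixed $\theta\in I_p$, the edges with $\langle\nu_e,(1,\theta)\rangle<0$ form a single arc of the boundary of $Q_p$. Hence at most two switches of $Q_p$ are neither rear nor front.

\medskip
\noindent{\bf Matching the two sides.} For each $p\in W'$, record the number of rear edges in $E_p$. For each $\pi\in\Pi$, record also the number of rear switches of $Q_p$ that belong to its set $S_\pi$. There are at most $(m+1)(s+1)^r\le k^{r+1}\le k^{2s}$ possible records. Hence at least $k^{8s}$ points of $W'$ have the same record.

By Theorem \ref{thm:chain}, these points contain a chain $p_0<p_1<\cdots<p_{L+1}$ with $s$ pairwise non-consecutive $\rho$-active inner points. Write $Q^-=Q_{p_0}$ and $Q^+=Q_{p_{L+1}}$, and put
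$$
Q=\conv\big(Q^-\cup\{p_1,\ldots,p_L\}\cup Q^+\big).
$$
This is a polygon in $X$. We claim that all the following segments are edges of $Q$:
\begin{enumerate}
\item[(i)] the rear edges of $Q^-$;
\item[(ii)] the front edges of $Q^+$;
\item[(iii)] the segments $p_ip_{i+1}$, for $1\le i<L$.
\end{enumerate}
For (i) and (ii) this follows from Lemma \ref{lem:sides}, since $p_i\in Q_{p_i}$ for all $i$. For (iii), all the other points of the chain lie strictly on one side of the line $p_ip_{i+1}$. This includes $p_0$ and $p_{L+1}$. By condition (b), the polygons $Q^-$ and $Q^+$ lie on that side as well.

The sets $E_{p_0}$ and $E_{p_{L+1}}$ contain equally many rear edges. So the number of edges in (i) and (ii) is at least the number of rear or front edges in $E_{p_{L+1}}$. By (\ref{eq:few}), this exceeds $m-c$. Thus $Q$ has at least $m-c$ vertices.

\medskip
\noindent{\bf The switches of $Q$.} For each $\pi\in\Pi$, take the rear switches of $Q^-$ and the front switches of $Q^+$ from their respective sets $S_\pi$. Since the two records agree, these are as numerous as the rear and front switches of $Q^+$ in its set $S_\pi$. So there are at least $s-2$ of them. For the prime $\rho$, take the $s$ active points of the chain and discard $p_1$ and $p_L$ if they are among them. Again at least $s-2$ remain.

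By (i)--(iii), every vertex that we took has the same two neighbors in $Q$ as in its original polygon or chain. Hence its ear is unchanged, and it is still active for its prime. Moreover, neither of its neighbors was taken, so the chosen vertices are pairwise non-adjacent in $Q$. Keeping exactly $s-2$ of them for each prime, we conclude that $Q$ carries $s-2$ switches for $\Pi\cup\{\rho\}$. \hfill$\Box$

\section{Discussion}\label{sec:discussion}

\noindent{\bf Other residues.} A set in convex position spans only empty polygons, so no analogue of $h(n,q)$ exists for a non-zero residue. Theorem \ref{thm:all} shows that large convex subsets are the only obstruction. For $n\ge q^4$, any $2^{n+O(q\sqrt{n\log n})}$ points contain either $n^2$ points in convex position, or convex $n$-gons whose interior counts cover all residues modulo $q$.

\medskip
\noindent{\bf Open problems.} We close with three questions.

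\begin{enumerate}
\item Conjecture \ref{conj:Caro} remains open in its exact form. By Lemma \ref{lem:double} and Theorem \ref{thm:BDV}, it would suffice to show that $h(n,q)\le C(q)\,g(n+c(q))$ for all large $n$. In view of \cite{Poly}, a natural intermediate goal is the bound $h(n,q)\le n^{C(q)}2^n$. Our error term comes from Theorem \ref{thm:splice}, where limiting the loss to $c$ vertices costs a factor of $n^{O(n/c)}$ in the number of points, for fixed $q$.

\item Caro \cite{Caro} proved his exponential bound for points with weights in a finite abelian group, and polygons whose interior weights sum to zero. Do $2^{n+o(n)}$ points suffice in this setting? Our proof relies on unit weights through the identity (\ref{eq:four}).

\item We made no attempt to optimize the condition $n\ge q^4$. For which $q=q(n)$ is it true that $h(n,q)=2^{n+o(n)}$?
\end{enumerate}

\end{document}
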